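\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\let\leq=\leqslant
\let\geq=\geqslant

\title{On the two-dimensional analogue of the Hurwitz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the constant of simultaneous approximation of two real numbers in the maximum norm does not exceed $5/14=0.3571\ldots$. The previous bound, $64/169=0.3786\ldots$, dates from 1981. The conjectured value is $2/7$.
\end{abstract}

\section{Introduction}

The Hurwitz theorem says that \emph{for every real $\theta$ there are infinitely many positive integers $q$ with $q\|q\theta\|<1/\sqrt5$, and no smaller constant has this property}. Here $\|\cdot\|$ is the distance to the nearest integer. For two numbers the corresponding constant is
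$$
c_2=\sup_{\theta_1,\theta_2\in\mathbb R}\ \liminf_{q\to\infty}\ q\max\bigl(\|q\theta_1\|^2,\|q\theta_2\|^2\bigr),
$$
and its value is unknown.

The problem has a geometric form. Put
$$
F(x,\eta,\xi)=|x|\max(\eta^2,\xi^2).
$$

\begin{defin}
The \emph{minimum} $m(\Lambda)$ of a lattice $\Lambda\subset\mathbb R^3$ is the infimum of $F$ over the nonzero points of $\Lambda$.
\end{defin}

Davenport~\cite{D55} showed that $c_2$ is the supremum of $m(\Lambda)/\det\Lambda$ over all lattices. Using the cubic field of discriminant $49$, Cassels~\cite{C55} obtained $c_2\geq2/7$. Adams~\cite{A} proved that pairs from a cubic field give nothing larger, and it is conjectured that $c_2=2/7$ (see~\cite{Br}).

Upper bounds begin with Minkowski's $4/9$. Davenport and Mahler~\cite{DM} solved the problem for the Euclidean norm, which gives $c_2\leq2/\sqrt{23}$. After the work of Mullender~\cite{Mu}, Davenport~\cite{D52} and Mack~\cite{Ma}, Nowak~\cite{N} proved in 1981 that
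$$
c_2\leq(8/13)^2=0.3786\ldots
$$
As far as we know, this has remained the best bound; see the historical account in~\cite{Ba}. In this paper we lower it to $5/14=0.3571\ldots$. We do not determine $c_2$, and the conjecture remains open.

\section{Formulation of the main result}

\begin{Theorem}\label{t1}
For all real $\theta_1,\theta_2$ each of the inequalities
$$
q\max\bigl(\|q\theta_1\|^2,\|q\theta_2\|^2\bigr)<\frac5{14},\qquad
\|q_1\theta_1+q_2\theta_2\|\max(q_1^2,q_2^2)<\frac5{14}
$$
has infinitely many solutions, in $q\in\mathbb N$ and $(q_1,q_2)\in\mathbb Z^2$ respectively. In particular, $c_2\leq5/14$.
\end{Theorem}

Theorem~\ref{t1} follows from a statement about lattices.

\begin{Theorem}\label{t2}
Every lattice $\Lambda\subset\mathbb R^3$ satisfies $m(\Lambda)<\frac5{14}\det\Lambda$.
\end{Theorem}

This in turn reduces to the case where the minimum is attained.

\begin{defin}
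A lattice $\Lambda$ is \emph{normalized} if $m(\Lambda)=1$ and $\Lambda$ contains a point $P=(1,1,s)$ with $0\leq s\leq1$.
\end{defin}

\begin{Theorem}\label{t3}
The determinant of a normalized lattice is greater than $14/5$.
\end{Theorem}

To prove Theorem~\ref{t3} we project the lattice along $P$. Passing to a plane by means of a minimal point is a device from the work of Davenport and Mordell on products of three linear forms~\cite{D43,Mo}. In the planar lattice we choose three points $Q$, $T$, $T+Q$, as in the geometric construction of a continued fraction. The first coordinate of $\Lambda$ survives the projection modulo $1$, and it is additive. This prevents the three points from all taking their most favourable positions at once. All numerical estimates below can be checked with a calculator.

\section{Proof of Theorems~\ref{t1} and~\ref{t2}}

In this section we assume Theorem~\ref{t3}. The operators $D_t=\operatorname{diag}(t^{-2},t,t)$ preserve $F$ and volume. We use Mahler's compactness theorem (see~\cite{C}): if lattices of equal determinant have no nonzero points in a fixed neighbourhood of the origin, then every sequence of them has a convergent subsequence.

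\begin{proof}[Proof of Theorem~\ref{t2}]
We may assume that $m(\Lambda)>0$ and, after a homothety, that $m(\Lambda)=1$. Take $P_k\in\Lambda$ with $F(P_k)\to1$, and choose $t_k$ so that the first coordinate of $D_{t_k}P_k$ is $\pm1$. A limit of the lattices $D_{t_k}\Lambda$ has determinant $\det\Lambda$, minimum $1$, and a point with $|x|=\max(|\eta|,|\xi|)=1$. Changing signs of coordinates and, if necessary, interchanging $\eta$ and $\xi$, we make it normalized. Hence $\det\Lambda>14/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that the first inequality has no solutions with $q\geq q_0$. Then $\theta_1,\theta_2$ are not both rational. Let $\Lambda$ consist of the points $(q,q\theta_1-p_1,q\theta_2-p_2)$ with integer $q,p_1,p_2$. Its nonzero points with $|q|<q_0$ have $\max(|\eta|,|\xi|)$ bounded away from zero, so their images under $D_t$ tend to infinity uniformly as $t\to\infty$. At all other nonzero points $F\geq5/14$. A limit of the lattices $D_t\Lambda$ therefore has determinant $1$ and minimum at least $5/14$, contrary to Theorem~\ref{t2}.

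If the second inequality has finitely many solutions, then $1,\theta_1,\theta_2$ are linearly independent over $\mathbb Q$. The same argument applies to the lattice of points $(q_1\theta_1+q_2\theta_2-p,q_1,q_2)$, with $t\to0$.
\end{proof}

\section{The projected lattice}

Let $\Lambda$ be normalized and $d=\det\Lambda$. The point $P$ is primitive, since $F(P)=m(\Lambda)$. Hence the map
$$
(x,\eta,\xi)\mapsto(y,z)=(x-\eta,\ sx-\xi)
$$
takes $\Lambda$ onto a planar lattice $L$ of determinant $d$, with kernel $\mathbb ZP$. The coordinate $x$ induces a homomorphism $L\to\mathbb R/\mathbb Z$. It is injective, because $\Lambda$ has no nonzero point with $x=0$.

\begin{defin}
The \emph{offset} of a nonzero point of $L$ is the representative $u\in(0,1)$ of its image in $\mathbb R/\mathbb Z$.
\end{defin}

Put $g(t)=t^{-1/2}$. If $(y,z)$ has offset $u$, then $m(\Lambda)=1$ gives
\begin{equation}\label{basic}
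\max(|y-x|,|z-sx|)\geq g(|x|)\qquad\text{for all }x\in u+\mathbb Z.
\end{equation}

No nonzero point of $L$ lies on the line $z=sy$. Otherwise $\Lambda$ would contain a two-dimensional lattice in the plane $\xi=s\eta$. There $F=|x|\eta^2$, and Minkowski's convex body theorem would give $m(\Lambda)=0$.

\begin{defin}
A point $(y,z)\in L$ with $y\geq0$ is \emph{upper} if $z>sy$, and \emph{lower} if $z<sy$.
\end{defin}

Set $\varphi_\pm(x)=sx\pm g(|x|)$ and, for $0<u<1$,
\begin{align*}
r_0(u)&=u-1+g(1-u),& r_1(u)&=u+g(u),\\
r_2(u)&=u+1+g(1+u),& l(u)&=u+1-g(1+u).
\end{align*}

\begin{Lemma}\label{l1}
Let $(y,z)$ have offset $u$, and let $x\in u+\mathbb Z$ satisfy $|y-x|<g(|x|)$. Then $z\geq\varphi_+(x)$ if the point is upper, and $z\leq\varphi_-(x)$ if it is lower. For $y\geq0$ one may take
$$
x=u-1\ \text{ if }y<r_0(u),\qquad x=u\ \text{ if }y<r_1(u),
$$
and $x=u+1$ if $l(u)<y<r_2(u)$.
\end{Lemma}

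\begin{proof}
By~\eqref{basic}, $|z-sx|\geq g(|x|)$. An upper point has $z-sx>s(y-x)>-g(|x|)$, and a lower point has $z-sx<s(y-x)<g(|x|)$. The last assertion follows from the definitions.
\end{proof}

We fix three constants:
$$
Y=1.889,\qquad W=2.165,\qquad Z=1.4825;\qquad YZ>2.8.
$$
The functions $r_0$, $r_2$, $l$ are increasing, $l<1.3$ and $r_2>2$. Convexity of $g$ gives $l<r_0$. Furthermore,
\begin{equation}\label{num}
r_1>Y,\qquad \max(r_1,r_2)>W,\qquad r_0(0.777)>Y,\qquad r_0(0.819)>W.
\end{equation}
Indeed, $\min r_1=3/\sqrt[3]4=1.8898\ldots$. The function $r_1$ decreases on $(0,0.282]$, and both $r_1(0.282)$ and $r_2(0.282)$ exceed $2.1651$. The last two inequalities are direct computations.

\begin{defin}
A point $(y,z)\in L$ with offset $u$ is \emph{tall} if
$$
z\geq\max\bigl(g(u)+su,\ g(1-u)-s(1-u)\bigr).
$$
It is a \emph{corner point} if $r_0(u)\leq y<Y$.
\end{defin}

Lemma~\ref{l1} with $x=u$ and $x=u-1$ gives the following alternative, which we use repeatedly. \emph{An upper point with $y<Y$ is tall or is a corner point. If $A$ is a lower point with $y<Y$, then $-A$ is tall or $A$ is a corner point.} By~\eqref{num}, the offset of a corner point is less than $0.777$.

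\begin{Lemma}\label{l2}
A tall point satisfies $z\geq\sqrt2$ and $z\geq h(s)$, where
$$
h(s)=\max(1.376+0.3s,\ 1.326+0.45s,\ 1.254+0.6s).
$$
\end{Lemma}

\begin{proof}
Let $s\geq0.7$. The inequality of arithmetic and geometric means gives $z\geq g(u)+su\geq3(s/4)^{1/3}$. The right side is concave and exceeds the convex function $h$ at $s=0.7$ and $s=1$. Hence $z>h(s)>\sqrt2$.

Let $s\leq0.7$. The two expressions in the definition of a tall point coincide at the number $u_0$ for which $g(1-u_0)-g(u_0)=s$. We have $u_0<0.72$. The first expression decreases on $(0,0.72]$ and the second increases, so $z$ is at least their common value $z_0$ at $u_0$.

Put $a=g(u_0)$, $b=g(1-u_0)$ and $R=\sqrt{1+s^2}$. From $a^2+b^2=a^2b^2$ and $b-a=s$ we get $ab=1+R$. Since $z_0=(a^3+b^3)/(ab)^2$ and $R/(R+1)<0.55$,
$$
z_0^2=\frac{R^2(R+3)}{R+1}=2+s^2\Bigl(2-\frac{R^2}{(R+1)^2}\Bigr)\geq2+1.69s^2 .
$$
By Cauchy's inequality, $z_0\geq A+Bs$ whenever $A^2/2+B^2/1.69\leq1$. The three linear functions defining $h$ satisfy this condition.
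\end{proof}

\begin{Lemma}\label{l3}
A corner point satisfies
\begin{align*}
z&\geq1.784+0.176s-(0.42-0.36s)y&&\text{if it is upper},\\
-z&\geq1.784-0.176s-(0.42+0.36s)y&&\text{if it is lower}.
\end{align*}
\end{Lemma}

\begin{proof}
By Lemma~\ref{l1} with $x=u$, it suffices to show that for $|\sigma|\leq1$ and $0<u<1$
\begin{equation}\label{arc}
g(u)-\sigma u+(0.42+0.36\sigma)\,r_0(u)\geq1.784-0.176\sigma.
\end{equation}
By linearity we need only consider $\sigma=1$ and $\sigma=-1$. At $u=0.57$ the left side exceeds $1.6086$ and $1.9602$ respectively, and its derivative in $u$ has absolute value less than $0.005$. Its second derivative is at least $3/4$ everywhere. Its minimum therefore differs from its value at $0.57$ by less than $0.005^2/1.5<0.0001$.
\end{proof}

\begin{Lemma}\label{l4}
Let $(y,z)$ be a lower point with offset $u$ and $Y\leq y<W$. Then $z\leq\varphi_-(1+u)$, and either $u<0.819$ or $z<-2$. In particular,
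\begin{equation}\label{low}
z\leq1.819s-0.7414.
\end{equation}
\end{Lemma}

\begin{proof}
By~\eqref{num}, Lemma~\ref{l1} applies with $x=u$ or with $x=u+1$, and $\varphi_-$ increases for $x>0$. If $u\geq0.819$, it also applies with $x=u-1$ and gives $z\leq-g(0.181)<-2$. Finally, $g(1.819)>0.7414$.
\end{proof}

The next lemma uses the additivity of offsets.

\begin{Lemma}\label{l5}
Let $A=(y_A,z_A)$ be an upper point with $y_A<W$, and let $B=(y_B,z_B)$ be a lower point with $Y\leq y_B<W$. If $A-B$ is tall, then $z_A-z_B\geq Z$.
\end{Lemma}

\begin{proof}
Suppose that $z_A-z_B<Z$. Let $a,b,u$ be the offsets of $A$, $B$, $A-B$. Lemma~\ref{l2} gives $s<0.355$. Since $g(0.38)-0.355\cdot0.38>Z$ and $A-B$ is tall, $u<0.62$. By~\eqref{low},
\begin{equation}\label{zA}
z_A<1.819s+0.7411<\varphi_+(1.819)<1.39 .
\end{equation}

We apply Lemma~\ref{l1} to $A$ several times. If $a\geq0.819$, then $z_A\geq\varphi_+(a-1)>2$, contrary to~\eqref{zA}. Thus $a<0.819$. If $y_A<r_1(a)$, then
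$$
z_A\geq\varphi_+(a)\geq\varphi_+(0.819)>\varphi_+(1.819),
$$
because $g(0.819)-g(1.819)>0.36>s$. This is again impossible. Hence $r_1(a)\leq y_A<r_2(a)$ by~\eqref{num}, and $z_A\geq\varphi_+(1+a)$.

If $a\leq1/2$, then
$$
2+a-g(2+a)<1.87<y_A<2.7<2+a+g(2+a),
$$
so $z_A\geq\varphi_+(2+a)$ as well. Since $\varphi_+$ is convex on $[1+a,2+a]$ and this interval contains $1.819$, we contradict~\eqref{zA}.

So $1/2<a<0.819$. If $a<u$, then $b=1+a-u>0.88$. Lemma~\ref{l4} then gives $z_B<-2$, whereas $z_A>0$. Therefore $b=a-u<a$, and
$$
z_A-z_B\geq\varphi_+(1+a)-\varphi_-(1+b)\geq2g(1.819)>Z,
$$
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t3}}

We begin by choosing a basis of $L$. There are lower points with $y<Y$. Indeed, by Minkowski's theorem $L$ has a point with $|y|<Y$ and $z<sy$. If its first coordinate is negative, we add a suitable nonnegative multiple of it to an arbitrary lower point.

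Among the lower points with $y<Y$ choose $Q=(p,-q)$ with the greatest value of $z-sy$. It is primitive. The points of $L$ on the line $qy+pz=d$ form a progression with difference $Q$, along which $z-sy$ decreases. Let
$$
T=(y_1,z_1),\qquad B=T+Q=(y_2,z_2)
$$
be the two consecutive ones with $z_1>sy_1$ and $z_2<sy_2$. From $d=y_2(q+sp)+p(z_2-sy_2)$ we get $y_2>0$. Thus $B$ is a lower point at which $z-sy$ is greater than at $Q$. It follows that
$$
y_2\geq Y,\qquad y_1=y_2-p>0,
$$
and $T$ is an upper point. The determinant has three useful expressions:
\begin{equation}\label{det}
d=qy_1+pz_1=qy_2+pz_2=y_2z_1-y_1z_2 .
\end{equation}

Denote the offsets of $T$, $B$, $Q$ by $\alpha$, $\beta$, $v$. Then $\beta$ equals $\alpha+v$ or $\alpha+v-1$. By Lemma~\ref{l1},
\begin{equation}\label{q}
q\geq g(v)-sv>0 .
\end{equation}
We suppose that $d\leq2.8$ and derive a contradiction in each of three cases.

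\subsection*{Case 1: $y_2\geq W$}

In (a)--(c) we assume that $y_1<Y$. Then $T$ is tall or a corner point, and either $-Q$ is tall or $Q$ is a corner point.

(a) \emph{$T$ is tall and $Q$ is a corner point.} Put $\mu=1.784-0.176s$ and $k=0.42+0.36s$. By Lemmas~\ref{l2} and~\ref{l3},
$$
d\geq p\,h(s)+(\mu-kp)(W-p).
$$
For fixed $p$ the right side is piecewise linear in $s$, with breaks at $1/3$ and $0.48$. So it suffices to estimate it at four values of $s$. Its minimum over $p\in\mathbb R$ is $\mu W-(\mu+kW-h(s))^2/(4k)$, and we obtain
$$
\begin{array}{c|cccc}
s&0&1/3&0.48&1\\ \hline
h(s)&1.376&1.476&1.542&1.854\\
\text{the minimum exceeds}&2.829&2.803&2.803&2.814
\end{array}
$$

(b) \emph{$T$ and $Q$ are corner points.} Put $\delta=p-y_1$. By Lemma~\ref{l3},
$$
d\geq1.784y_2-0.84py_1+0.176s\delta
=(1.784y_2-0.21y_2^2)+(0.21\delta^2+0.176s\delta).
$$
Since $W\leq y_2<2Y$, the first bracket exceeds $2.878$. The second exceeds $-0.037$. Hence $d>2.84$.

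(c) \emph{$-Q$ is tall.} If $T$ is tall too, then $d\geq\sqrt2\,y_2>3$. If $T$ is a corner point, then
$$
d\geq1.414y_1+(W-y_1)(1.784-0.42y_1)>2.88 .
$$

(d) \emph{$y_1\geq Y$ and $-Q$ is tall.} If $y_1\geq2$, then $d\geq2\sqrt2$. Otherwise Lemma~\ref{l1} with $x=1+\alpha$ gives $z_1>0.707$, and
$$
d\geq1.414y_1+0.707(W-y_1)>2.86 .
$$

(e) \emph{$y_1\geq Y$ and $Q$ is a corner point.} We have $d=y_1(q+sp)+p(z_1-sy_1)$ and, by~\eqref{q},
$$
q+sp\geq g(v)+s\bigl(g(1-v)-1\bigr)>g(0.777)>1.134 .
$$
Hence $y_1<2.5$. Choose $x\in\alpha+\mathbb Z$ with $|x-y_1|\leq1/2$. Then $g(x)>0.577$, so $z_1-sy_1\geq0.577-s/2$ by Lemma~\ref{l1}. Therefore
$$
d\geq Y\bigl(g(v)+s(g(1-v)-1)\bigr)+(0.577-s/2)\,r_0(v).
$$
The right side is linear in $s$. At $s=1$ it is at least $Y(2\sqrt2-1)>3$. At $s=0$, inequality~\eqref{arc} with $\sigma=0$ shows that it is at least $3.369-0.217r_0(v)>2.9$.

\medskip
From now on $Y\leq y_2<W$, so Lemma~\ref{l4} applies to $B$. By~\eqref{det}, $d\geq y_2\min(z_1,q)$, whence
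\begin{equation}\label{min}
\min(z_1,q)<Z .
\end{equation}
Lemma~\ref{l5} with $A=T$ shows that
\begin{equation}\label{alt}
q\geq Z\quad\text{or}\quad Q\text{ is a corner point.}
\end{equation}

\subsection*{Case 2: $y_2<W$ and $z_2\leq0$}

Here $z_1\leq q$, so $z_1<Z$ by~\eqref{min}. Also $d=y_2z_1+y_1|z_2|$.

(a) \emph{$T$ is tall.} Then $s<0.355$ by Lemma~\ref{l2}. Let $j\geq0$ be the greatest integer for which $B'=B+jT=(y',z')$ is a lower point with $y'<W$. By~\eqref{low}, $z'<0$, so $d=y'z_1+y_1|z'|$.

If $y'+y_1<W$, then $B'+T$ is an upper point, and Lemma~\ref{l5} gives $z_1\geq Z$, which is false. Hence $y'+y_1\geq W$, and
\begin{align*}
d&\geq Yz_1+(W-Y)\min(z_1,|z'|)\\
&\geq Y(1.376+0.3s)+0.276(0.7414-1.819s)>2.803 .
\end{align*}

(b) \emph{$y_1\geq Y$.} Then $p<0.276<r_0(0.2)$. If $Q$ is a corner point, then $v<0.2$, and $q>2$ by~\eqref{q}. Thus $q\geq Z$ in both alternatives of~\eqref{alt}, and $d\geq qy_1\geq YZ>2.8$.

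(c) \emph{$T$ is a corner point.} We have $g(\alpha)+s\alpha\leq z_1<Z$. This gives $\alpha>0.454$. It also gives $s<1/2$, since $g(\alpha)+\alpha/2\geq3/2$. In particular, $\varphi_+$ decreases on $(0,1)$.

If $\alpha\leq0.6$, then $z_1\geq1.29+0.6s$ and $y_1\geq r_0(0.454)>0.8$. By~\eqref{low},
$$
d\geq Y(1.29+0.6s)+0.8(0.7414-1.819s)\geq3.029-0.322s>2.8 .
$$

Let $0.6<\alpha<0.777$. Then $z_1\geq1.134+0.777s$ and $y_1>r_0(0.6)>1.18$. If $q>2$, we get
$$
d\geq1.134p+2y_1=1.134y_2+0.866y_1>3.
$$
So $q\leq2$. Then $z_2>-2$, and $\beta<0.819$ by Lemma~\ref{l4}. By~\eqref{q}, $v>0.22$. Also $v<0.777$, since otherwise $-Q$ is tall and $q\geq g(1-v)>2$. As $\alpha+v>0.82>\beta$, we have $\beta=\alpha+v-1<0.554$. Lemma~\ref{l4} now gives $|z_2|\geq0.802-1.554s$, and
$$
d\geq Y(1.134+0.777s)+1.18(0.802-1.554s)\geq3.088-0.366s>2.8 .
$$

\subsection*{Case 3: $y_2<W$ and $z_2>0$}

Here $q<z_1$, so $q<Z$ by~\eqref{min}, and $Q$ is a corner point by~\eqref{alt}. From~\eqref{q} and Lemma~\ref{l4} we get
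$$
0.31<v<0.777,\qquad \beta<0.819,\qquad s>0.4,\qquad z_2\leq\varphi_-(1+\beta).
$$
Since $p\geq r_0(v)>0.5$, we have $y_1<Y$. Hence $z_1\geq\varphi_+(\alpha)$.

(a) \emph{$y_1\leq l(\alpha)$ and $\beta=\alpha+v$.} Then $\alpha<0.509$, so $y_1<0.695$ and $z_1\geq1.401+0.509s$. By~\eqref{det} and~\eqref{low},
$$
d\geq Y(1.401+0.509s)-0.695(1.819s-0.7414)\geq3.161-0.303s>2.8 .
$$

(b) \emph{$y_1\leq l(\alpha)$ and $\beta=\alpha+v-1$.} Since $l<r_0$, the point $T$ is tall. If $\alpha\geq0.85$, then $z_1\geq g(0.15)-0.15>2.43$, while $y_1<1.3$ and $z_2<1.08$. This gives $d>3$.

So $\alpha<0.85$ and $y_1<1.115$. By Lemma~\ref{l2}, $z_1\geq1.254+0.6s$. If $v\leq0.6$, then $\beta<0.45$, and
$$
d\geq Y(1.254+0.6s)-1.115(1.45s-0.83)\geq3.294-0.484s>2.8 .
$$
If $v>0.6$, then $p>1.18$ and $\beta<0.627$. Therefore
\begin{align*}
d&\geq Yq+1.18z_2=Yz_1-0.709z_2\\
&\geq Y(1.254+0.6s)-0.709(1.627s-0.783)>2.9 .
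\end{align*}

(c) \emph{$y_1>l(\alpha)$.} Now Lemma~\ref{l1} also gives $z_1\geq\varphi_+(1+\alpha)$. Hence
\begin{equation}\label{q2}
q=z_1-z_2\geq g(1+\alpha)+g(1+\beta)+s(\alpha-\beta).
\end{equation}
If $\beta=\alpha+v-1$, then $q>0.707+0.741+0.4\cdot0.223>Z$, which is false. Thus $\beta=\alpha+v$. Put $w=v-0.4$, so that $w>-0.09$ and $\alpha<0.419-w$.

We have $z_1\geq\psi(\alpha)$, where
$$
\psi(t)=\tfrac34\varphi_+(t)+\tfrac14\varphi_+(1+t).
$$
The function $\psi$ is convex and decreases on $(0,0.509]$, so $z_1\geq\psi(0.419-w)$. We bound the convex functions $\psi$, $r_0$, $g$ from below by tangent lines, using
\begin{align*}
\psi(0.419)&=1.3685\ldots+0.669s,&\psi'(0.419)&=s-1.4565\ldots,\\
r_0(0.4)&=0.6909\ldots,& r_0'(0.4)&=2.0758\ldots,\\
g(0.4)&=1.5811\ldots,& g'(0.4)&=-1.9764\ldots
\end{align*}
To estimate $q$ we use~\eqref{q} when $w<0$. When $w\geq0$ we use~\eqref{q2} and $g(1.419)+g(1.819)>1.58$. The result is
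\begin{gather*}
p\geq\rho:=0.69+aw,\qquad z_1\geq1.368+bw+s(0.669-w),\\
q\geq1.58-cw-s(0.4+w),
\end{gather*}
where $(a,b,c)=(2,\,1.45,\,0)$ for $w\geq0$, and $(a,b,c)=(2.08,\,1.46,\,1.97)$ for $w<0$.

Since $z_2>0$,
$$
d=qy_2+pz_2\geq Yq+\rho z_2=\rho z_1+(Y-\rho)q .
$$
As $0<\rho<Y$, we may substitute the lower bounds for $z_1$ and $q$. Expanding, we obtain
$$
d\geq2.838-0.018s+
\begin{cases}
(0.576+0.249s)\,w+2.9w^2,&w\geq0,\\
(1.795-0.335s)\,|w|+7.1w^2,&w<0 .
\end{cases}
$$
In both cases $d\geq2.82$.

Every case contradicts $d\leq2.8$, and Theorem~\ref{t3} is proved. \qed

\section{A relation to the conjectured value}

By Davenport's theorem and the argument of Section~3, the number $1/c_2$ is the infimum of the determinants of normalized lattices. The conjecture $c_2=2/7$ is therefore equivalent to the following planar statement.

\medskip\noindent\textbf{Reformulated conjecture.} \emph{Let $0\leq s\leq1$, and let $L\subset\mathbb R^2$ be a lattice with an injective homomorphism to $\mathbb R/\mathbb Z$ such that~\eqref{basic} holds at every nonzero point of $L$. Then $\det L\geq7/2$.}

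\medskip
We have proved this with $14/5$ in place of $7/2$. Together with the bound of Cassels, this gives
$$
\frac4{14}\leq c_2\leq\frac5{14}.
$$

\end{document}
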